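\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal Exponents for Averaging Lemmas\\ with Unequal Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal $L^2_tH^s_x$ regularity of velocity averages, uniformly in the time scale, when the solution of a kinetic transport equation is in $L^\infty_tL^p_{x,v}$ and its source is a velocity derivative of any order of a function in $L^1_tL^q_{x,v}$. All $p,q\in[1,\infty]$ are covered, as well as all mixed norms $L^{p_2}_vL^{p_1}_x$. The velocity field is Lipschitz and satisfies either the Jacobian condition of Jabin, Lin and Tadmor or the classical non-degeneracy condition. We also extend their theorem, in its original mixed norms, to non-degenerate fields of any order $\nu$. This gives almost $\nu/4$ derivatives in $L^2$ for measure-valued solutions of scalar conservation laws in every space dimension.
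\end{abstract}

\section{Introduction}

\subsection{Background on averaging lemmas}

This paper is about the optimal regularizing effect for the kinetic transport equation
\begin{equation}\label{transport}
\T f:=\varepsilon\partial_tf+a(v)\cdot\nabla_xf=(-\Delta_v)^{\alpha/2}g\qquad\text{in }(0,T)\times\R^m_x\times\R^n_v,
\end{equation}
where $0<\varepsilon\le1$, $\alpha\ge0$ and $a:\R^n\to\R^m$ is Lipschitz. An \textbf{averaging lemma} is an estimate of fractional derivatives of
\[
\rho_\phi(t,x)=\int f(t,x,v)\phi(v)\,dv,\qquad\phi\in C_c^\infty(\R^n),
\]
by norms of $f$ and $g$ that involve no derivatives. It requires a hypothesis on $a$, and we consider two. The classical \textbf{non-degeneracy condition} of order $\nu\in(0,1]$ asks that for every ball $K$,
\begin{equation}\label{N}\tag{$N_\nu$}
|\{v\in K:|a(v)\cdot\xi-\tau|\le r\}|\le C_Kr^\nu\qquad(|\xi|=1,\ \tau\in\R,\ r>0).
\end{equation}
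The \textbf{Jacobian condition} of \cite{JLT}, with $1<\gamma\le\infty$, is
\begin{equation}\label{J}\tag{$J_\gamma$}
m=n,\qquad a\text{ is one-to-one},\qquad J\in L^\gamma(a(K))\text{ for every ball }K.
\end{equation}
Here $J=|\det Da^{-1}|$ is understood as the density of the image of Lebesgue measure under $a$. By H\"older's inequality, \eqref{J} implies \eqref{N} with $\nu=1/\gamma'$, where a prime denotes the conjugate exponent.

The $L^2$ theory goes back to \cite{Ag,GLPS}, and the $L^p$ theory to \cite{DLM,Be}. Optimality for $f$ and $g$ in the same space was studied in \cite{Li,DP}. Mixed norms were treated in \cite{We,JV,AM}, and more general symbols in \cite{TT}. In these works the contributions of $f$ and $g$ are estimated separately.

Jabin, Lin and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL} showed, by a commutator or energy identity, that high integrability of $f$ can compensate for low integrability of $g$. For $a(v)=v$, the gain of the $L^2$ theory persists when $f$ and $g$ lie in dual spaces. A related duality was used for one-dimensional conservation laws in \cite{GP}. Zhu \cite{Zhu} extended the commutator method to solutions with velocity regularity and to fields $v+u(t,x)$. Transfer of regularity from $\nabla_vf$, with unequal exponents, is studied in \cite{DNZ}.

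The main theorem of \cite{JLT} allows arbitrary mixed Lebesgue exponents under \eqref{J}, and it leaves two questions open. The first is what the best exponent is. The second is whether \eqref{J} can be replaced by \eqref{N}, as is needed for conservation laws in several dimensions. That question is raised in \cite[Sections 2.2 and 3]{JLT}, and the same obstacle is noted in \cite{Zhu}. We answer the second question for all exponents. We answer the first for all $L^p_{x,v}$ spaces, and for all mixed norms in which $x$ is integrated first.

\subsection{Interpolation along characteristics}

Our method is to combine the information on $f$ and $g$ along characteristics before averaging in $v$. We illustrate it for $\alpha=0$.

Let $F$ be real and defined for all times, with $F,\T F\in L^1_{loc}$. Then $F$ is locally absolutely continuous on almost every characteristic, and $\T(F|F|)=2|F|\T F$, as in the renormalization theory of \cite{DL}. Real numbers satisfy $|A-B|^2\le2\big|A|A|-B|B|\big|$. Hence, for almost every $v$,
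\begin{equation}\label{key}
\iint|F(t+\varepsilon y,x+ya(v),v)-F(t,x,v)|^2\,dt\,dx\le4|y|\iint|F\,\T F|\,dt\,dx .
\end{equation}
Let $\hat F$ be the Fourier transform in $(t,x)$ and put $\Omega=\varepsilon\tau+a(v)\cdot\xi$. For $0<\nu_1<1$, multiply \eqref{key} by $y^{-1-\nu_1}$ and integrate over $0<y<1$ and over $v$. Plancherel's theorem gives
\[
\int(1+|\Omega|)^{\nu_1}|\hat F|^2\,d\tau\,d\xi\,dv\lesssim\|F\|_{L^2}^2+\|F\,\T F\|_{L^1}.
\]
If $\nu<\nu_1$, then \eqref{N} gives $\int_K(1+|\Omega|)^{-\nu_1}dv\lesssim(1+|\xi|)^{-\nu}$. So for $F$ supported in $v\in K$, the left side controls $\|\int F\,dv\|^2_{L^2_tH^{\nu/2}_x}$ by the Cauchy--Schwarz inequality.

We apply this to $F=\zeta_0(t)\phi(v)f$, where
\begin{equation}\label{zeta}
\zeta_0\in C_c^\infty(0,T),\qquad0\le\zeta_0\le1,\qquad\|\zeta_0'\|_{L^1}\le2.
\end{equation}
The identity $\T(f^2)=2fg$ gives $\varepsilon\|\phi f\|^2_{L^\infty_tL^2_{x,v}}\lesssim\|f\|_{L^2}^2+\|fg\|_{L^1}$, which bounds the term containing $\zeta_0'$. Letting $\zeta_0$ increase to $1$ proves the following.

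\begin{theorem}\label{thm1}
Let $a$ satisfy \eqref{N}. If $f\in L^2$ solves $\T f=g\in L^1_{loc}$ and $fg\in L^1$, then
\[
\|\rho_\phi\|^2_{L^2([0,T],H^s(\R^m))}\le C\big(\|f\|^2_{L^2_{t,x,v}}+\|fg\|_{L^1_{t,x,v}}\big)
\]
for $s=\nu/2$ if $\nu<1$, and for all $s<1/2$ if $\nu=1$. The constant does not depend on $\varepsilon$.
\end{theorem}

\begin{remark}
For $\nu=1$ this estimate is false at $s=1/2$, as smooth approximations of $\mathbf 1_{\{|x|<1\}}\phi(v)$ show. For $a(v)=v$ and reflexive dual Lebesgue spaces, that endpoint is reached in \cite{JLT,AL}.
\end{remark}

Like the commutator identity, \eqref{key} gives equal weight to $f$ and $g$. It yields almost half a derivative along characteristics, which is often more than averaging can use. Our main result gives $g$ a weight $\theta\le1/2$ and optimizes over $\theta$.

Section \ref{sec2} states the main theorems and compares them with earlier results. Section \ref{sec3} treats conservation laws, and Section \ref{sec4} contains the proofs. The fields that show optimality are constructed in the Appendix.

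\section{Main results}\label{sec2}

\subsection{The optimal velocity averaging result}

In a mixed norm the rightmost variable is integrated first, so $L^{p_2}_vL^{p_1}_x=L^{p_2}(\R^n_v,L^{p_1}(\R^m_x))$. Given $p_1,p_2,q_1,q_2\in[1,\infty]$ and $\theta\in[0,1]$, put
\[
\frac1{r_i}=\frac{1-\theta}{p_i}+\frac\theta{q_i},\qquad\mu=\mu(\theta)=\Big(\frac1{r_1}-\frac12\Big)_+ .
\]
Let $\alpha_n=\alpha$ for $n\ge2$ and $\alpha_1=\alpha/\gamma'$, and define
\[
E(\theta)=\begin{cases}
\nu\min\Big\{\dfrac12,\dfrac1{r_2'}\Big\}-m\mu-\alpha\theta&\text{under \eqref{N}},\\[3mm]
\min\Big\{\dfrac12-n\mu-\alpha\theta,\ \dfrac1{\gamma'r_2'}-\mu-\alpha_n\theta\Big\}&\text{under \eqref{J}}.
\end{cases}
\]
In both cases the critical exponent is
\begin{equation}\label{S}
S=\min\Big\{E(0),\ \max_{0\le\theta\le1/2}\min\{\theta-m\mu(\theta),\,E(\theta)\}\Big\}.
\end{equation}

\begin{theorem}\label{thm2}
Let $\alpha\ge0$ and $p_1,p_2,q_1,q_2\in[1,\infty]$.

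(i) Let $a$ be Lipschitz and satisfy \eqref{N} or \eqref{J}. For $0<s<S$, $T,R>0$ and $\phi\in C_c^\infty$, the solutions of \eqref{transport} satisfy
\begin{equation}\label{main}
\|\rho_\phi\|_{L^2([0,T],H^s(B_R))}\le C\big(\|f\|_{L^\infty_tL^{p_2}_vL^{p_1}_x}+\|g\|_{L^1_tL^{q_2}_vL^{q_1}_x}\big),
\end{equation}
with $C$ independent of $f$, $g$ and $\varepsilon\in(0,1]$.

(ii) For every $n$ and $\gamma$ there is a Lipschitz field satisfying \eqref{J} for which this conclusion fails for all $s>\max\{S,0\}$. For $\gamma=\infty$ this field is $a(v)=v$. The same holds under \eqref{N}, for every $\nu$ and $n\ge m$. If $q_1\le p_1$ and $q_2\le p_2$, the estimate already fails for $\varepsilon=1$.
\end{theorem}

\begin{remark}\label{rem2}
The norms in \cite{JLT} are taken in the order $L^{p_1}_xL^{p_2}_v$. For $p_1=p_2$ and $q_1=q_2$ the order is irrelevant, so Theorem \ref{thm2} gives the optimal form of \cite[Theorem 2]{JLT} for all such exponents and all $\alpha,\gamma,n$. The proof of (i) only uses norms over a bounded set in $x$. By Minkowski's inequality, (i) therefore applies in the order of \cite{JLT} whenever $p_1\le p_2$ and $q_1\le q_2$. In general it applies after replacing $p_1,q_1$ by $\min\{p_1,p_2\}$ and $\min\{q_1,q_2\}$.
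\end{remark}

Under \eqref{N}, $S$ never exceeds the exponent of the $L^2$ theory, and we can say when it is equal to it.

\begin{corollary}\label{cor1}
Let $p_1=p_2=p\ge q=q_1=q_2$ and $s_*=\frac{\nu}{2(1+\alpha)}$. Under \eqref{N} we have $S\le s_*$, with equality if and only if
\[
\frac{1-s_*}p+\frac{s_*}q\le\frac12 .
\]
\end{corollary}

Indeed, $\min\{\theta,\nu/2-\alpha\theta\}\le s_*$. The equality $S=s_*$ forces $\mu(\theta)=0$ for some $\theta\ge s_*$, hence $\mu(s_*)=0$. Conversely, if $\mu(s_*)=0$, then $p\ge2$ and we take $\theta=s_*$.

For comparison we recall the exponent of \cite[Theorem 2]{JLT}. For $\ell\in[0,1]$ let
\begin{equation}\label{d}
\begin{aligned}
d_1&=n\Big(\frac1{p_2}+\frac1{q_2}-\ell\Big)_+,&d_2&=n\Big(\frac2{p_2}-\ell\Big)_+,\\
d_3&=m\Big(\frac1{p_1}+\frac1{q_1}-1\Big)_+,&d_4&=m\Big(\frac2{p_1}-1\Big)_+.
\end{aligned}
\end{equation}
Under \eqref{J} with $\gamma\ge2$, and with $\ell=\frac{\gamma-2}{\gamma-1}$, that exponent is
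\begin{equation}\label{SJLT}
S_{\rm JLT}=\tfrac12\{(1-d_2)\beta-d_4\},\qquad\beta=\min\Big\{\frac{1-d_3+d_4}{1+\alpha+d_1-d_2},1\Big\}.
\end{equation}
In the following, $p_1=p_2=p$ and $q_1=q_2=q$.

\begin{itemize}
\item \textit{For $\alpha>0$ the full gain does not require dual spaces.}

For $a(v)=v$, \eqref{SJLT} reaches $\frac1{2(1+\alpha)}$ in the range $p\ge2$, $\frac1p+\frac1q\le1$. The range in Corollary \ref{cor1} is larger. For instance, $n=3$, $\alpha=1$, $p=3$ and $q=1$ give $S_{\rm JLT}=0$ and $S=1/4$.

\item \textit{For $p=q<2$ and $n\ge2$, the $H^s$ exponents obtained from \cite{JLT} and \cite{DLM} are both improved.}

For $a(v)=v$ and $\mu=\frac1p-\frac12$,
\[
S=\frac1{2(1+\alpha)}-n\mu,\qquad S_{\rm JLT}=\frac{1-2n\mu}{2(1+\alpha)}-n\mu .
\]
The result of \cite{DLM}, followed by Sobolev embedding in $x$, gives $\frac{1-2\mu}{2(1+\alpha)}-n\mu$.

\item \textit{A finite $\gamma$ need not cost anything.}

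For $p=\infty$, $q=1$, $\alpha=1$ and $\gamma\ge3$ we have $S=1/4$ in every dimension, while $S_{\rm JLT}=\big(4+\frac{2n}{\gamma-1}\big)^{-1}$.
\end{itemize}

\subsection{On the non-degeneracy condition and the order of the norms}

We now take the norms in the order of \cite{JLT} and consider
\begin{equation}\label{main2}
\|\rho_\phi\|_{L^2([0,T],H^s(B_R))}\le C\big(\|f\|_{L^\infty_tL^{p_1}_xL^{p_2}_v}+\|g\|_{L^1_tL^{q_1}_xL^{q_2}_v}\big),
\end{equation}
again for all $T,R,\phi$ and uniformly in $\varepsilon$. To treat both hypotheses at once, assume that every ball $K$ carries a weight $w>0$ with
\begin{equation}\label{W}
\int_{\{v\in K:\,|a(v)\cdot\xi-\tau|\le r\}}w\,dv\le C_Kr^\nu\quad(|\xi|=1,\ \tau\in\R,\ r>0),\qquad\frac1w\in L^{\frac1{1-\ell}}(K).
\end{equation}
Condition \eqref{N} is the case $w=1$, $\ell=1$. Under \eqref{J} we may take $w=(J\circ a)^{-\vartheta}$ with $0\le\vartheta\le\min\{1,\gamma-1\}$. A change of variables and H\"older's inequality then give \eqref{W} with $\nu=1-\frac{1-\vartheta}\gamma$ and $\ell=1-\frac\vartheta{\gamma-1}$.

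\begin{theorem}\label{thm3}
Let $a:\R^n\to\R^m$ be Lipschitz and satisfy \eqref{W} with $0<\nu\le1$ and $0\le\ell\le1$. Let $\alpha\ge0$ and $p_1,p_2,q_1,q_2\in[1,\infty]$. Then \eqref{main2} holds for all $s<S_0$, where, in the notation \eqref{d},
\[
S_0=\frac12\max_{0\le\beta\le1}\min\big\{(\nu-d_2)\beta-d_4,\ 1-d_3-(1+\alpha+d_1-\nu)\beta\big\}.
\]
In particular, under \eqref{N} with $p_i\ge2$ and $q_i=p_i'$, one has $S_0=\frac\nu{2(1+\alpha)}$. In this case $s=S_0$ is also allowed if $\nu<1$ and $p_1,p_2<\infty$.
\end{theorem}

The choice $\vartheta=1$, with $\beta$ as in \eqref{SJLT}, gives $S_0\ge S_{\rm JLT}$ in the range $\beta\ge0$, $d_2<1$ where \eqref{SJLT} describes a gain. Thus the theorem of \cite{JLT} extends to fields that are not one-to-one, to every order $\nu$, and to $m\ne n$.

For the stationary equation, Ars\'enio and Lerner \cite{AL} ask which mixed norms give the maximal gain of half a derivative. The corresponding question for \eqref{main2} has a complete answer.

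\begin{theorem}\label{thm4}
Let $a(v)=v$ and $\alpha=0$. Then \eqref{main2} holds for all $s<1/2$ if and only if
\[
\frac1{p_1}+\frac1{q_1}\le1,\qquad\frac1{p_2}+\frac1{q_2}\le1,\qquad p_2\ge2,\qquad\frac1{p_1}+\frac1{p_2}\le1 .
\]
\end{theorem}

Formula \eqref{SJLT} needs $p_1\ge2$ in addition.

\begin{remark}
The order of the norms matters. Let $a(v)=v$, $n\ge3$, $p_1=2$ and $1<p_2<2-2/n$. Let $f$ be the indicator function of $\{1<|v|<2,\ \operatorname{dist}(0,x+\R v)<1\}$. Then $\T f=0$ and $\int f\,dv\sim(1+|x|)^{1-n}$, so $f\in L^2_xL^{p_2}_v$. The rescaled solutions $f(\lambda x,v)$ violate \eqref{main2} for every $s>0$. Yet $S=1/p_2'>0$ when $\alpha=0$ and $q_i=p_i$.
\end{remark}

\begin{remark}
We do not determine the optimal exponent in \eqref{main2} for all mixed exponents. Theorem \ref{thm2} also leaves open the endpoint $s=S$, and optimality under \eqref{N} when $n<m$.
\end{remark}

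\section{An application: measure-valued solutions of scalar conservation laws in any dimension}\label{sec3}

Consider $\partial_tu+\operatorname{div}A(u)=0$ in $\R^m$, with $a=A'$. Following \cite{JLT}, we describe measure-valued solutions through the kinetic formulation of \cite{LPT}:
\begin{equation}\label{mv}
u=\int_\R f\,dv,\qquad|f|\le1,\qquad\partial_tf+a(v)\cdot\nabla_xf=\partial_vM,
\end{equation}
where $M$ is a finite signed measure. No regularity of $f$ in $v$ is assumed.

Under \eqref{N}, the classical averaging lemma \cite{DLM,LPT} gives almost $\frac\nu{4+\nu}$ derivatives, with integrability up to $\frac{4+\nu}{2+\nu}<2$. In \cite[Corollary 2]{JLT} this is improved to $H^s$, $s<1/4$, under \eqref{J} with $\gamma=\infty$. For a scalar law that condition forces $m=1$. We remove this restriction.

\begin{corollary}\label{cor2}
Let $m\ge1$, and let $a:\R\to\R^m$ be Lipschitz and satisfy \eqref{N}. Let $f\in L^\infty_tL^1_{x,v}$ be compactly supported in $v$ and satisfy \eqref{mv}. Then $u\in L^2([0,T],H^s(\R^m))$ for all $s<\nu/4$.

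For $m=1$ and each $\nu$ there is a flux for which this fails, within the class \eqref{mv}, for every $s>\nu/4$. For $\nu=1$ one can take the Burgers flux.
\end{corollary}

\section{Proofs}\label{sec4}

Throughout, $D=(-\Delta_v)^{\alpha/2}$, and $K$ is a closed ball containing the unit neighborhood of $\supp\phi$. For a kernel $\Phi$ on $\R^n$ we write $\Phi_h=h^{-n}\Phi(\cdot/h)$, and $*$ is convolution in $v$. We fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. In the proofs of upper bounds, the norms of $f$ and $g$ are normalized to be at most $1$. Implicit constants never depend on $\varepsilon$, on $\zeta_0$, or on the scales introduced below.

\subsection{Proof of Theorem \ref{thm2} (i)}

\subsubsection{Main proof}

Write $\|\cdot\|_{r_1,r_2}$ for the norm of $L^2_tL^{r_2}_vL^{r_1}_x$. Let $\theta$ attain the maximum in \eqref{S}. Since $S>0$, the numbers $\theta$, $E(0)$ and $E(\theta)$ are positive, and $\alpha\theta<1/2$.

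\medskip
\textit{\textbf{Step 1:} Localization and dyadic decomposition.}

Let $\zeta=\zeta_0(t)\zeta_1(x)$, with $\zeta_0$ as in \eqref{zeta} and $\zeta_1\in C_c^\infty$ equal to $1$ on $B_R$. For dyadic $\lambda\ge2$, let $P_\lambda$ be the Littlewood--Paley projection to $\lambda/2\le|\xi|\le2\lambda$. Set
\[
F=\phi P_\lambda(\zeta f),\qquad g_\lambda=P_\lambda(\zeta g),\qquad k=\phi P_\lambda(f\,\T\zeta),\qquad\rho_\lambda=\int F\,dv .
\]
Then, for all times,
\begin{equation}\label{loc}
\T F=\phi Dg_\lambda+k,\qquad\|k(t)\|_{L^{p_2}_vL^{p_1}_x}\lesssim\varepsilon|\zeta_0'(t)|+\mathbf 1_{(0,T)}(t).
\end{equation}
The low frequencies of $\zeta\rho_\phi$ are controlled by its $L^\infty_tL^1_x$ norm. Since $\rho_\lambda=P_\lambda(\zeta\rho_\phi)$, it suffices to prove
\begin{equation}\label{goal}
\|\rho_\lambda\|_{L^2_{t,x}}\lesssim\lambda^{-S}(\log\lambda)^2
\end{equation}
and then let $\zeta_0$ increase to $1$.

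For $\psi\in C_c^\infty(\R)$, $0<L\le1$ and $c\in\R^m$, let $\psi_{L,c}$ be the multiplier in $(t,x)$ with symbol $\psi(L(\varepsilon\tau+c\cdot\xi))$. It is an average along lines:
\begin{equation}\label{lines}
\psi_{L,c}u(t,x)=\int\check\psi(y)\,u(t-\varepsilon Ly,x-Lyc)\,dy .
\end{equation}
On functions of $(t,x,v)$ we write $\psi_L=\psi_{L,a(v)}$. The velocity scale associated with $L$ is
\[
\delta=\min\{1,(L\lambda)^{-1}\}.
\]

\begin{lemma}\label{lem1}
Let $\psi\in C_c^\infty(\R)$. Let $u$ be supported in $v\in K$, with $x$-frequencies in $\lambda/2\le|\xi|\le2\lambda$.

(a) Under \eqref{W}, $\ \|\int\psi_Lu\,dv\|^2_{L^2_{t,x}}\lesssim\delta^\nu\int|u|^2w^{-1}\,dt\,dx\,dv$.

(b) Let $1\le r_1\le2$, $1\le r_2\le\infty$ and $\mu=\frac1{r_1}-\frac12$. Put $e=\nu\min\{\frac12,\frac1{r_2'}\}$ under \eqref{N}, and $e=\min\{\frac12,\frac1{\gamma'r_2'}+(n-1)\mu\}$ under \eqref{J}. If $e>m\mu$, then
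\[
\Big\|\int\psi_Lu\,dv\Big\|_{L^2_{t,x}}\lesssim\lambda^{m\mu}\delta^e\|u\|_{r_1,r_2}.
\]
\end{lemma}

From now on let $\psi(z)=\chi(z)-\chi(2z)$ and $\tilde\psi(z)=\psi(z)/(iz)$. We have $F=\chi_1F+\sum_L\psi_LF$ in $L^1$, where $L$ runs over $2^{-j}$, $j\ge1$. Since $\psi_L=L\tilde\psi_L\T$,
\begin{equation}\label{split}
\rho_\lambda=\int\chi_1F\,dv+\sum_L\int\tilde\psi_L(Lk)\,dv+\sum_L\rho_{\lambda,L},\qquad\rho_{\lambda,L}:=L\int\tilde\psi_L(\T F-k)\,dv .
\end{equation}

\medskip
\textit{\textbf{Step 2:} The terms that involve only $f$.}

As $\zeta$ has compact support, we may replace $p_1$ by $\min\{p_1,2\}$ in this step. Lemma \ref{lem1} applies to $(p_1,p_2)$, with $e=E(0)+m\mu(0)\le1/2$. It bounds the first term of \eqref{split} by $C\lambda^{-E(0)}$.

By \eqref{loc}, \eqref{lines} and Young's inequality in $t$,
\[
\|\chi_{L/2}(Lk)\|_{p_1,p_2}\lesssim L\varepsilon(\varepsilon L)^{-1/2}+L\lesssim L^{1/2}.
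\]
Since $\tilde\psi_L=\tilde\psi_L\chi_{L/2}$, the second term of \eqref{split} is at most
\[
C\lambda^{m\mu(0)}\sum_L\delta^eL^{1/2}\lesssim\lambda^{-E(0)}\log\lambda .
\]

\medskip
\textit{\textbf{Step 3:} Freezing the velocity and interpolating.}

Now $r_1,r_2,\mu$ are evaluated at $\theta$. If $r_1>2$, we lower $p_1$ and $q_1$ until $r_1=2$, which leaves $\mu$ unchanged. We will show that
\begin{equation}\label{piece}
\|\rho_{\lambda,L}\|_{L^2_{t,x}}\lesssim\lambda^{m\mu}L^\theta\delta^{E(\theta)+m\mu}\log\lambda .
\end{equation}
Apart from the logarithm, the right side equals $\lambda^{-E(\theta)}$ at $L=1$ and $\lambda^{m\mu-\theta}$ at $L=1/\lambda$. It is monotone between these values, and proportional to $L^\theta$ for $L\le1/\lambda$. So \eqref{piece} and Step 2 imply \eqref{goal}.

Fix a large constant $C_1$, depending on $a$ and $K$, and $\Xi\in C_c^\infty(\R)$ equal to $1$ on $[-2C_1-2,2C_1+2]$. The operator $\Xi_{L,c}$ does not depend on $v$, so it commutes with $D$. Thus
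\begin{equation}\label{Gc}
G_c:=L\,\Xi_{L,c}(\T F-k)=L\phi\,D\,\Xi_{L,c}g_\lambda .
\end{equation}
Since $L\delta\lambda\le1$, a comparison of symbols shows that
\begin{equation}\label{freeze}
L\tilde\psi_L(\T F-k)=\tilde\psi_LG_c\qquad\text{wherever }|a(v)-c|\le C_1\delta .
\end{equation}

The first expression in \eqref{Gc} is controlled by $f$ and the second by $g$, and the next lemma combines the two. A \emph{bump of scale $h\lesssim1$ at $v_0$} is a smooth function $b$ supported in $B(v_0,h)$, with $|\nabla^jb|\lesssim_jh^{-n-j}$ for all $j\ge0$.

\begin{lemma}\label{lem2}
There are functions $W_h(t,v)\ge0$, independent of $c$, such that $\|W_h\|_{L^2_tL^{r_2}_v}\lesssim1$, $W_h(t,v)\sim W_h(t,v')$ for $|v-v'|\le h$, and
\[
\Big\|\int G_c(t,\cdot,v)b(v)\,dv\Big\|_{L^{r_1}_x}\lesssim(Lh^{-\alpha})^\theta W_h(t,v_0)
\]
for every bump $b$ of scale $h$ at $v_0$ on whose support $|a-c|\le C_1\delta$.
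\end{lemma}

Take a smooth partition of unity $(\pi_I)$ adapted to a grid of cubes $I$ of side $\delta$. Let $c_I$ be the value of $a$ at the center of $I$, and put $G=\sum_I\pi_IG_{c_I}$. By \eqref{freeze}, $\rho_{\lambda,L}=\int\tilde\psi_LG\,dv$.

Let $\Psi\in C_c^\infty(B_1)$ and $h\le\delta$. For each $v_0$ the functions $\pi_I\Psi_h(v_0-\cdot)$ are bumps of scale $h$ at $v_0$, and only boundedly many are nonzero. Lemma \ref{lem2} gives
\begin{equation}\label{Gh}
\|\Psi_h*G\|_{r_1,r_2}\lesssim(Lh^{-\alpha})^\theta .
\end{equation}
Choose $\Phi\in C_c^\infty(B_1)$ with integral $1$, and let $\Psi(v)=v\Phi(v)$. Then $\partial_h\Phi_h=-\operatorname{div}\Psi_h$, so
\[
G=\Phi_\delta*G+\int_0^\delta\operatorname{div}_v(\Psi_h*G)\,dh,
\]
where the improper integral converges in $L^1$. We insert this in $\rho_{\lambda,L}$ and integrate by parts in $v$, on the Fourier side in $(t,x)$. The symbol is Lipschitz in $v$, and
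\[
\partial_{v_j}\big[\tilde\psi(L\Omega)\big]=L\,(\partial_{v_j}a\cdot\xi)\,\tilde\psi'(L\Omega).
\]
The factor $L\,\partial_{v_j}a\cdot\xi$ costs at most $CL\lambda\le C/\delta$, by Bernstein's inequality. Lemma \ref{lem1} and \eqref{Gh} now give
\[
\|\rho_{\lambda,L}\|_{L^2_{t,x}}\lesssim\lambda^{m\mu}\delta^eL^\theta\Big(\delta^{-\alpha\theta}+\frac1\delta\int_0^\delta h^{-\alpha\theta}dh\Big)\lesssim\lambda^{m\mu}L^\theta\delta^{e-\alpha\theta}.
\]
Since $e-\alpha\theta=E(\theta)+m\mu$, except possibly under \eqref{J} with $n=1$ and $\gamma<\infty$, this proves \eqref{piece} in all other cases.

\medskip
\textit{\textbf{Step 4:} Monotone fields in dimension one.}

In the remaining case $a$ is monotone, say increasing. Cut $K$ into $\lceil1/\delta\rceil$ intervals $I$ whose images have equal length, and let $c_I=\inf a(I)$. By \eqref{freeze}, $\rho_{\lambda,L}=\sum_I\rho_I$, where
\begin{equation}\label{layer}
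\rho_I:=\int_I\tilde\psi_LG_{c_I}\,dv=\tilde\psi_{L,c_I}\int_IG_{c_I}\,dv+\int_{a(I)}(\partial_c\tilde\psi_{L,c})\Big(\int_{I\cap\{a>c\}}G_{c_I}\,dv\Big)dc .
\end{equation}
Group the intervals by their dyadic length $|I|\sim h$, and let $N_h$ be the size of a nonempty group. The Lipschitz bound gives $h\gtrsim\delta$, and \eqref{J} gives $N_hh\lesssim(N_h\delta)^{1/\gamma'}$. Hence
\[
\delta\lesssim h\lesssim\delta^{1/\gamma'},\qquad N_h\lesssim\delta^{\gamma-1}h^{-\gamma}.
\]

Fix a group. For any subinterval $I'\subset I$, a Whitney partition gives $\mathbf 1_{I'}=\sum_jh_jb_j$ almost everywhere. Here $b_j$ is a bump of dyadic scale $h_j$ whose ball lies in $I'$, and each scale occurs boundedly often. By Lemma \ref{lem2},
\[
\Big\|\int_{I'}G_{c_I}\,dv\Big\|_{L^{r_1}_x}\lesssim Y_I(t):=L^\theta\sum_{\text{dyadic }h'\lesssim h}(h')^{1/r_2'-\alpha\theta}\|W_{h'}(t)\|_{L^{r_2}(I)}.
\]
The condition $E(\theta)>0$ gives $1/r_2'>\alpha\theta$. Therefore $\|(Y_I)\|_{L^2_t\ell^{r_2}}\lesssim L^\theta h^{1/r_2'-\alpha\theta}$.

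At frequency $\lambda$, both $\tilde\psi_{L,c}$ and $\delta\,\partial_c\tilde\psi_{L,c}$ map $L^2_tL^{r_1}_x$ to $L^2_{t,x}$ with norm $O(\lambda^\mu)$. So \eqref{layer} gives $\|\rho_I\|_{L^2}\lesssim\lambda^\mu\|Y_I\|_{L^2_t}$. If $\delta<1$, the Fourier support of $\rho_I$ lies in $|c_I+\varepsilon\tau/\xi|\lesssim\delta$, and these sets have bounded overlap. If $\delta=1$, there is only one interval. Thus
\[
\Big\|\sum_{|I|\sim h}\rho_I\Big\|_{L^2}\lesssim\lambda^\mu\|(Y_I)\|_{L^2_t\ell^2}\lesssim\lambda^\mu L^\theta\,h^{1/r_2'-\alpha\theta}(\delta^{\gamma-1}h^{-\gamma})^{(1/2-1/r_2)_+}.
\]
The factor depending on $h$ is a power of $h$. It equals $\delta^{\min\{1/2,1/r_2'\}-\alpha\theta}$ at $h=\delta$, and $\delta^{(1/r_2'-\alpha\theta)/\gamma'}$ at $h=\delta^{1/\gamma'}$. Both are at most $\delta^{E(\theta)+\mu}$. There are $O(\log\lambda)$ groups, so \eqref{piece} follows. \qed

\begin{remark}
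Dyadic decomposition according to the size of the symbol is classical, see \cite{DP,TT}. The X-ray transform, which appears below, was used for averaging lemmas in \cite{JV}. What is added here is the function $G_c$, to which the bounds on $f$ and on $g$ apply simultaneously.
\end{remark}

\subsubsection{Proof of Lemma \ref{lem1}}

For $|\xi|\sim\lambda$, \eqref{W} gives $\int_K|\psi(L\Omega)|^2w\,dv\lesssim\delta^\nu$. Part (a) follows from the Cauchy--Schwarz inequality and Plancherel's theorem.

For (b), let $\tilde P_\lambda$ be a smooth projection to $|\xi|\sim\lambda$ with $\tilde P_\lambda u=u$. We use the Riesz--Thorin theorem for mixed norms \cite{BP}.

Assume \eqref{N}. By Bernstein's inequality it suffices to treat $r_1=2$. The operator $u\mapsto\int_K\psi_L\tilde P_\lambda u\,dv$ has norm $O(\delta^{\nu/2})$ for $r_2\ge2$ by (a), and norm $O(1)$ for $r_2=1$ by \eqref{lines}. Interpolation gives the rest.

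Assume \eqref{J}. For $\Theta\in L^2_{t,x}$ put $X\Theta(t,x,c)=\bar\psi_{L,c}\tilde P_\lambda\Theta(t,x)$, with $c$ in a ball $B\supset a(K)$. We claim that
\begin{equation}\label{xray}
\|X\Theta\|_{L^2_tL^Q_cL^{r_1'}_x}\lesssim\lambda^{n\mu}\delta^{1/Q+(n-1)\mu}\|\Theta\|_{L^2}\qquad\text{if }0\le\mu\le\frac1Q\le\frac12-(n-1)\mu .
\end{equation}
By interpolation it is enough to check the three vertices of this triangle. At $(\mu,1/Q)=(0,0)$ we use \eqref{lines}, and at $(0,1/2)$ we use Plancherel's theorem.

At $(\frac1{2n},\frac1{2n})$ the required bound is $(\lambda\delta)^{1/2}$. If $n=1$ or $\delta=1$, it follows from the previous two vertices and Bernstein's inequality. Otherwise $(\lambda\delta)^{1/2}=L^{-1/2}$, and we use the following case of the mixed-norm estimate of Drury and Christ \cite{Dr,Ch} for the X-ray transform in $\R^{n+1}$, $n\ge2$:
\[
\Big\|\int_\R U(y,x-yc)\,dy\Big\|_{L^{2n}_c(B,\,L^{2n/(n-1)}_x(\R^n))}\lesssim\|U\|_{L^2(\R^{1+n})}.
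\]
For fixed $t$, apply it to $U_t(y,x)=L^{-1}\check{\bar\psi}(y/L)\,\tilde P_\lambda\Theta(t-\varepsilon y,x)$. Since $\int\|U_t\|_{L^2}^2dt\lesssim L^{-1}\|\Theta\|_{L^2}^2$, this proves \eqref{xray}.

Now take $1/Q=e-(n-1)\mu$. This is admissible in \eqref{xray}, and $Q\ge\gamma'r_2'$. By \eqref{J} and H\"older's inequality, $\|\varphi\circ a\|_{L^{r_2'}(K)}\lesssim\|\varphi\|_{L^Q(B)}$ for every $\varphi$. Therefore
\[
\Big|\Big\langle\int\psi_Lu\,dv,\Theta\Big\rangle\Big|\lesssim\|u\|_{r_1,r_2}\|X\Theta\|_{L^2_tL^Q_cL^{r_1'}_x},
\]
and (b) follows. \qed

\subsubsection{Proof of Lemma \ref{lem2}}

Define
\[
f^*(t,v)=\int\frac{(\|F\|_{L^{p_1}_x}+L\|k\|_{L^{p_1}_x})(t-\varepsilon Ly,v)}{1+y^2}\,dy,\qquad g^*(t,v)=\int\frac{\|g_\lambda\|_{L^{q_1}_x}(t-\varepsilon Ly,v)}{1+y^2}\,dy .
\]
Then $g^*$ is bounded in $L^1_tL^{q_2}_v$. Since $\varepsilon L\int|\zeta_0'(t-\varepsilon Ly)|\,dy\le2$, \eqref{loc} shows that $f^*$ is bounded in $(L^1_t\cap L^\infty_t)L^{p_2}_v$.

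Let $\Lambda(v)=(1+|v|)^{-n-\alpha}$ if $\alpha>0$, and $\Lambda(v)=(1+|v|)^{-n-1}$ if $\alpha=0$. Away from the origin, the kernel of $D$ is a constant multiple of $|v|^{-n-\alpha}$, and the constant is zero when $\alpha=0$. By scaling, every bump of scale $h$ at $v_0$ satisfies
\begin{equation}\label{bump}
|b|+h^\alpha|D(\phi b)|\lesssim\Lambda_h(\cdot-v_0).
\end{equation}

The first expression in \eqref{Gc} can be written as
\[
G_c=(iz\Xi)_{L,c}F+L(a(v)-c)\cdot\nabla_x\Xi_{L,c}F-\Xi_{L,c}(Lk).
\]
By \eqref{lines} and Bernstein's inequality, $\|G_c\|_{L^{p_1}_x}\lesssim f^*$ wherever $|a(v)-c|\le C_1\delta$. The second expression gives $\int G_cb\,dv=L\int(\Xi_{L,c}g_\lambda)D(\phi b)\,dv$. With \eqref{bump} we obtain
\[
\Big\|\int G_cb\,dv\Big\|_{L^{p_1}_x}\lesssim\Lambda_h*f^*(t,v_0),\qquad\Big\|\int G_cb\,dv\Big\|_{L^{q_1}_x}\lesssim Lh^{-\alpha}\Lambda_h*g^*(t,v_0).
\]
H\"older's inequality in $x$ gives the asserted estimate, with
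\[
W_h=(\Lambda_h*f^*)^{1-\theta}(\Lambda_h*g^*)^\theta .
\]
The values of $W_h$ at points within distance $h$ are comparable, because those of $\Lambda_h$ are. Finally,
\[
\|W_h(t)\|_{L^{r_2}_v}\lesssim\|f^*(t)\|^{1-\theta}_{L^{p_2}_v}\|g^*(t)\|^\theta_{L^{q_2}_v},
\]
and this is bounded in $L^2_t$ because $2\theta\le1$. \qed

\subsection{Proof of Theorem \ref{thm2} (ii)}

The fields are provided by the next lemma, which is proved in the Appendix. We write $a_1$ for the first component of $a$.

\begin{lemma}\label{lem3}
In each case of Theorem \ref{thm2} (ii) there are a Lipschitz field $a$ satisfying the hypothesis and a sequence $\omega\to0$ with the following property. For each $\omega$ there are bounded points $c_j\in\R^m$ and smooth functions $0\le\varphi_j\le1$, $1\le j\le N_*$, with disjoint supports in $[-1,1]^n$, such that $\int\varphi_j\sim|\supp\varphi_j|\sim V$. Near $\supp\varphi_j$ the field is smooth, and for all $i\ge1$,
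\[
|a_1-c_{j,1}|\lesssim\omega,\quad|a-c_j|\lesssim\omega',\quad|\nabla a_1|\sim\frac\omega\varrho,\quad|\nabla^ia|\lesssim_i\frac{\omega}{\varrho^{i}},\quad|\nabla^i\varphi_j|\lesssim_i\frac1{\varrho^{i}}.
\]
Under \eqref{N}, $N_*\sim\omega^{-\nu}$, $V=\omega^{\nu+o(1)}$ and $\omega'=\varrho=\omega$. Under \eqref{J}, $N_*=1$, $V=\omega^{1/\gamma'+o(1)}$ and $\omega'=1$, with $\varrho=\omega$ if $n\ge2$ and $\varrho=V$ if $n=1$.
\end{lemma}

Take $\phi=1$ on $[-1,1]^n$, and suppose that \eqref{main} holds for some $s>0$. We show that $s\le S$.

\medskip
\textit{\textbf{Step 1:} A family of solutions with $\varepsilon=1$.}

Let $\delta,\omega,N,l_1,l_2$ be fixed powers of a large parameter $\lambda$, subject to
\begin{equation}\label{Pi}
\lambda^{-1}\le\delta\le\omega\le1,\qquad1\le N\le N_*,\qquad\lambda^{-1}\le l_1\le1,\qquad\frac{\omega'}{\omega\lambda}\le l_2\le1.
\end{equation}
We omit $l_2$ if $m=1$. The exponents of these powers range over a compact convex polytope $\Pi$. Take a point in its relative interior, round $N$ to an integer, and let $\lambda\to\infty$ in such a way that $\omega$ runs through the sequence of Lemma \ref{lem3}.

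Put $L=(\delta\lambda)^{-1}$ and $\sigma=l_1l_2^{m-1}$. Fix a nonzero $\eta\in C_c^\infty(\R^m)$ with $\eta\ge0$, write $x=(x_1,x')$, and let
\[
H(x)=e^{i\lambda x_1}\eta(x_1/l_1,x'/l_2).
\]
Complex solutions are allowed, since \eqref{main} applies to real and imaginary parts. Choose about $1/L$ times $t_i\in(3L,T-3L)$, spaced $5L$ apart. With signs to be chosen later, set
\[
f^0=\sum_i\chi\Big(\frac{t-t_i}L\Big)H\big(x-(t-t_i)a(v)\big)\sum_{j\le N}\pm\varphi_j(v).
\]
Then $\T f^0$ is given by the same formula with $\chi'/L$ in place of $\chi$. It is supported where $|t-t_i|\sim L$.

Choose $\Phi\in C_c^\infty$ such that $1-\hat\Phi$ vanishes at $0$ to order greater than $\alpha$. Then $(1-\hat\Phi)|\cdot|^{-\alpha}$ is the Fourier transform of a finite measure. Let $h=\lambda^\kappa\delta\varrho/\omega$, where $\kappa>0$ is so small that $h\le\varrho$ and $\lambda^\kappa\le\lambda\min\{l_1,l_2\}$.

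Rescale a velocity ball of radius $h$ to unit size. In each term of $\T f^0$, the phase $\lambda(t-t_i)a_1$ then has gradient of size $\lambda^\kappa$ and higher derivatives $O(\lambda^\kappa)$. The factors $\eta$ and $\varphi_j$ have bounded derivatives. Repeated integration by parts shows that $\Phi_h*\T f^0$ and its $x$-derivatives are $O(\lambda^{-j})$ for every $j$.

Let $f^1$ solve $\T f^1=\Phi_h*\T f^0$ for $t\ge0$, with $f^1(0)=0$. It obeys the same bounds and is supported in $|x|\lesssim1+t$, $|v|\lesssim1$, so it is negligible in all the norms below. The pair
\[
f=f^0-f^1,\qquad g=D^{-1}(\T f^0-\Phi_h*\T f^0)
\]
solves \eqref{transport} for all $t\ge0$, and $g=0$ for $t\ge T$. Its norms in \eqref{main} are bounded by constant multiples of
\begin{equation}\label{AB}
A=(NV)^{1/p_2}\sigma^{1/p_1},\qquad B=L^{-1}h^\alpha(NV)^{1/q_2}\sigma^{1/q_1}.
\end{equation}

\medskip
\textit{\textbf{Step 2:} A lower bound for the average.}

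Let $\rho^j$ be the contribution of $\varphi_j$ to $\int f^0dv$. Suppose that $|t-t_i|\le c_0/(\omega\lambda)$, with $c_0$ small. On $\supp\varphi_j$, replacing $a(v)$ by $c_j$ changes the phase and the arguments of $\eta$ by $O(c_0)$, because of \eqref{Pi}. Therefore
\[
\big|\big\langle\rho^j(t),H(\cdot-(t-t_i)c_j)\big\rangle\big|\gtrsim V\sigma .
\]
This translate of $H$ is supported in $B_R$, and its $H^{-s}$ norm is $O(\lambda^{-s}\sigma^{1/2})$. So $\|\rho^j(t)\|_{H^s(B_R)}\gtrsim\lambda^sV\sigma^{1/2}$ on a set of times of measure about $\delta/\omega$. Averaging the squared Hilbert norm over the signs, we find a choice of signs with
\begin{equation}\label{lower}
\|\rho_\phi\|_{L^2([0,T],H^s(B_R))}\gtrsim\lambda^sV(N\sigma\delta/\omega)^{1/2}.
\end{equation}

\medskip
\textit{\textbf{Step 3:} Optimization.}

Apply \eqref{main} to $f(t/\varepsilon)$ and $g(t/\varepsilon)$. This bounds the left side of \eqref{lower} by $C\varepsilon^{-1/2}(A+\varepsilon B)$. With $\varepsilon=\min\{1,A/B\}$ the bound is $C\max_{0\le\theta\le1/2}A^{1-\theta}B^\theta$. Letting $\lambda\to\infty$ and then $\kappa\to0$, we obtain $s\le\max_{0\le\theta\le1/2}z$, where $z$ is defined by
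\[
\lambda^{z+o(1)}=(\delta\lambda)^\theta\Big(\frac{\delta\varrho}\omega\Big)^{\alpha\theta}\Big(\frac\omega\delta\Big)^{1/2}V^{-1/r_2'}\,N^{1/r_2-1/2}\,\sigma^{1/r_1-1/2}.
\]
The function $z$ is affine in $\theta$ and affine on $\Pi$. By continuity the inequality holds on all of $\Pi$, and the minimax theorem gives
\[
s\le\max_{0\le\theta\le1/2}\ \min_\Pi z .
\]

We evaluate $z$ at the following points of $\Pi$, taking the smallest value whenever there is a choice:
\[
\begin{array}{c|c|c|c|c|c}
\text{case}&\delta&\omega&N&\sigma&z\\\hline
\text{both}&1&1&1&1\text{ or }\lambda^{-m}&\theta-m\mu\\
(N_\nu)&\lambda^{-1}&\lambda^{-1}&1\text{ or }\lambda^\nu&1\text{ or }\lambda^{-m}&E(\theta)\\
(J_\gamma)&\lambda^{-1}&1&1&1\text{ or }\lambda^{-n}&\frac12-n\mu-\alpha\theta\\
(J_\gamma)&\lambda^{-1}&\lambda^{-1}&1&1\text{ or }\lambda^{-1}&\frac1{\gamma'r_2'}-\mu-\alpha_n\theta
\end{array}
\]
Thus $s\le\max_{0\le\theta\le1/2}\min\{\theta-m\mu,E(\theta)\}$.

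Next use the free solution $f=H(x-ta(v))\sum_{j\le N}\pm\varphi_j$, with $g=0$ and $\varepsilon=1$. Step 2 applies on the single interval $0\le t\le c_0/(\omega\lambda)$, and gives \eqref{lower} with $\delta=1/\lambda$. Hence $s\le z|_{\theta=0}$ on that face of $\Pi$. The last three rows give $s\le E(0)$, and so $s\le S$.

If \eqref{main} is assumed only for $\varepsilon=1$, the bound $A+B$ leads to the same conclusion with $\theta$ ranging over $[0,1]$. When $q_1\le p_1$ and $q_2\le p_2$, the function $E$ is nonincreasing. Since also $E(1/2)\le1/2-m\mu(1/2)$, the values $\theta>1/2$ do not increase the maximum. \qed

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{cor2}}

We keep $F,g_\lambda,k,\rho_\lambda$ and $\psi$ from the proof of Theorem \ref{thm2} (i). As in \cite{JLT}, we mollify in velocity at a scale that depends on the frequency. Fix $\beta\in[0,1]$ and a mollifier $\Phi\in C_c^\infty(B_1)$, and put
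\[
h=\lambda^{-\beta},\qquad L_0=(h\lambda)^{-1},\qquad U=\Phi_h*F .
\]
Then $\int U\,dv=\rho_\lambda$ and
\[
\T U=\Phi_h*(\phi Dg_\lambda+k)+\int\Phi_h(v-v')\,(a(v)-a(v'))\cdot\nabla_xF(v')\,dv' .
\]
By \eqref{bump} and the Lipschitz bound,
\begin{equation}\label{point}
|U|\lesssim\Lambda_h*|F|,\qquad L_0|\T U|\lesssim\Lambda_h*\big(L_0h^{-\alpha}|g_\lambda|+|k|+\lambda^{-1}|\nabla_xF|\big).
\end{equation}

Since $\int\check\psi=0$, \eqref{key} and \eqref{lines} give $\|\psi_LU\|^2_{L^2_{t,x}}\lesssim L\|U\,\T U\|_{L^1_{t,x}}$ for almost every $v$. Write
\[
U=\chi_{L_0}U+\sum_{L=2^{-j}L_0,\ j\ge1}\chi_{L/2}\psi_LU
\]
and apply Lemma \ref{lem1} (a) to each term. The sum $\sum_L\min\{1,(L\lambda)^{-\nu/2}\}L^{1/2}$ is $O(h^{\nu/2}L_0^{1/2})$, with an extra factor $\log\lambda$ if $\nu=1$. Hence
\begin{equation}\label{quad}
\|\rho_\lambda\|_{L^2}^2\lesssim h^\nu\int|U|\big(|U|+L_0|\T U|\big)w^{-1}\,dt\,dx\,dv,
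\end{equation}
with an extra factor $(\log\lambda)^2$ if $\nu=1$.

For $u$ supported in a fixed ball in $x$, the inequalities of Young and H\"older give, for any exponents $\bar p_1,\bar p_2$,
\[
\big\|\Lambda_h*|P_\lambda u|\big\|_{L^{\bar p_1}_xL^{\bar p_2}_v(K)}\lesssim\lambda^{m(1/p_1-1/\bar p_1)_+}\,h^{-n(1/p_2-1/\bar p_2)_+}\|u\|_{L^{p_1}_xL^{p_2}_v}.
\]
The same holds with $\lambda^{-1}\nabla_xP_\lambda$ in place of $P_\lambda$. Choose $1/\bar p_1+1/\bar q_1=1$ and $1/\bar p_2+1/\bar q_2=\ell$, moving $p_i$ and $q_i$ in the same direction. By H\"older's inequality and \eqref{W},
\[
\iiint_{v\in K}(\Lambda_h*|F|)(\Lambda_h*|g_\lambda|)\,w^{-1}\lesssim\lambda^{d_3}h^{-d_1}.
\]
The other terms coming from \eqref{point} are $O(\lambda^{d_4}h^{-d_2})$ in the same way, because $k$ is bounded in $L^1_tL^{p_1}_xL^{p_2}_v$. Therefore
\[
\|\rho_\lambda\|_{L^2}^2\lesssim(\log\lambda)^2\big(\lambda^{d_4}h^{\nu-d_2}+\lambda^{d_3-1}h^{\nu-1-\alpha-d_1}\big).
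\]
Optimizing $\beta$ proves \eqref{main2} for $s<S_0$.

For the endpoint take $\beta=1/(1+\alpha)$, so that $L_0h^{-\alpha}=1$ and $h^\nu=\lambda^{-2S_0}$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $v$, which dominates convolution with $\Lambda_h$. Multiply \eqref{quad} by $\lambda^{2S_0}$ and sum over $\lambda$. The terms quadratic in $f$ are summable by Plancherel's theorem, since $p_1,p_2\ge2$. The remaining terms sum to at most
\[
C\int\Big(\sum_\lambda|\mathcal MP_\lambda(\phi\zeta f)|^2\Big)^{1/2}\Big(\sum_\lambda|\mathcal MP_\lambda(\zeta g)|^2\Big)^{1/2}dt\,dx\,dv .
\]
For exponents in $(1,\infty)$, the operator $\mathcal M$ is bounded on $L^{p_2}_v(\ell^2)$ \cite{FS}, and $u\mapsto(\sum_\lambda|P_\lambda u|^2)^{1/2}$ is bounded on $L^{p_1}_xL^{p_2}_v$ \cite{BCP}. The same is true for $q_i=p_i'$. H\"older's inequality completes the proof of Theorem \ref{thm3}. \qed

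\medskip
For Corollary \ref{cor2}, use the same argument with $\zeta_1=1$, $w=1$, $\beta=1/2$, and $\phi=1$ on the velocity support of $f$. The terms quadratic in $f$ are bounded through $f\in L^\infty_tL^2_{x,v}$. The source term $\Phi_h*(\phi\,\partial_vP_\lambda(\zeta_0M))$ has mass $O(1/h)$, and a preliminary mollification in time makes it a function without changing these bounds. Since $|U|\lesssim1$ and $L_0=h$, \eqref{quad} gives $\|\rho_\lambda\|_{L^2}\lesssim\lambda^{-\nu/4}\log\lambda$.

For optimality, use the solutions from the proof of Theorem \ref{thm2} (ii) with $m=n=1$, $p_i=\infty$, $q_i=1$ and $\alpha=\varepsilon=1$. Here $S=\nu/4$ by Corollary \ref{cor1}. Take for $M$ the compactly supported primitive in $v$ of $\T f^0-\Phi_h*\T f^0$. It obeys the bound $B$ of \eqref{AB}. So for $s>\nu/4$ there is no estimate of $u$ by $\|f\|_{L^\infty}+\|M\|_{L^1}$, even among solutions supported in a fixed compact set. The closed graph theorem then gives a solution with $|f|\le1$ and $u\notin L^2_tH^s_x$. \qed

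\subsection{Proof of Theorem \ref{thm4}}

Assume the four conditions. If $p_1\ge2$, Theorem \ref{thm3} applies. Let $p_1<2$, so that $p_2\ge p_1'$. By H\"older's inequality, $fg$ is bounded in $L^1$ on bounded sets. For $t\le T/2$, put $y_0=T/2$ and $\tilde f=f(t+\varepsilon y_0,x+y_0v,v)$. As in the proof of \eqref{key},
\[
f^2\le2|f\tilde f|+|f-\tilde f|^2\le2|f\tilde f|+4\int_0^{y_0}|fg|(t+\varepsilon y,x+yv,v)\,dy .
\]
The dispersion estimate of \cite{CP} states that for $1\le p\le2$,
\[
\|u(x+yv,v)\|_{L^{p'}_xL^p_v}\le|y|^{-n(1/p-1/p')}\|u\|_{L^p_xL^{p'}_v}.
\]
With $p=p_1$, it bounds the integral of $|f\tilde f|$ over $x\in\R^n$ and bounded $v$. For $t\ge T/2$ we follow the characteristics backwards. So $f$ is bounded in $L^2$ on bounded subsets of $(0,T)\times\R^n\times\R^n$, uniformly in $\varepsilon$. Theorem \ref{thm1}, applied after a smooth cutoff in $(x,v)$, gives \eqref{main2} for all $s<1/2$.

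Conversely, assume \eqref{main2}, and consider the solutions from the proof of Theorem \ref{thm2} (ii) for $a(v)=v$. At each time, $f^0$ is supported in the product of $\supp\varphi_1$ and a box with sides $O(l_1+L\omega)$ and $O(l_2+L)$. The same is true of the free solution, with $L=1$. Hence \eqref{AB} bounds the norms in \eqref{main2} up to the factor $\max\{1,L\omega/l_1,L/l_2\}^n$.

This factor equals $1$ on the convex part of $\Pi$ where $l_1\ge L\omega$ and $l_2\ge L$. That part contains the points in the first and last rows of the table. Applying the minimax argument to it gives
\[
s\le\max_{0\le\theta\le1/2}\min\Big\{\theta-n\mu,\frac1{r_2'}-\mu\Big\},\qquad s\le\frac1{p_2'}-\mu(0).
\]
Let $s\to1/2$. The first inequality forces $r_1,r_2\ge2$ at $\theta=1/2$. The second gives $\frac1{p_2}+(\frac1{p_1}-\frac12)_+\le\frac12$. These are the four conditions. \qed

\section*{Appendix: Examples of velocity fields}

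We prove Lemma \ref{lem3}. In each construction $\omega=\omega_k$ tends to $0$ as fast as needed, and in particular $\omega_k\le e^{-k}$.

\medskip
\noindent\textbf{The Jacobian condition.} If $\gamma=\infty$, take $a(v)=v$, $c_1=0$ and $V=\omega$. Let $\varphi_1$ be a smooth cutoff to the part of $[-1,1]^n$ where $|v_1|\le\omega$.

If $\gamma<\infty$, let $V=\omega^{1/\gamma'}|\log\omega|^{-2}$, so that $V\gg\omega$. Choose points $z=z_k$ such that the intervals $|v_1-z|\le2V$ are disjoint and lie in $(0,1)$. We change only the first component of the identity, and only in these slabs. For $|v_1-z|\le V$ put
\[
a_1(v)=z+\frac\omega V(v_1-z)+\omega\sin(v_2/\omega),
\]
omitting the sine if $n=1$. For $V\le|v_1-z|\le2V$, extend $a_1$ affinely in $v_1$ so that $a_1=v_1$ on the boundary of the slab. There $1\le\partial_1a_1\le2$.

The field is Lipschitz, and it is one-to-one because $a_1$ increases strictly with $v_1$. Moreover,
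\[
\int_{a(K)}J^\gamma=\int_K(\partial_1a_1)^{1-\gamma}dv\lesssim1+\sum_kV_k^\gamma\omega_k^{1-\gamma}=1+\sum_k|\log\omega_k|^{-2\gamma}<\infty .
\]
Take $c_1=(z,0,\dots,0)$. Let $\varphi_1$ be a product cutoff to the part of $[-1,1]^n$ where $|v_1-z|<V$ and, if $n\ge2$, where $\cos(v_2/\omega)>1/2$. The bounds of the lemma follow directly from the formula for $a_1$.

\medskip
\noindent\textbf{The non-degeneracy condition.} It suffices to treat $n=m$. For $n>m$, let $a$ depend on the first $m$ variables only, and multiply each $\varphi_j$ by a fixed cutoff in the others. If $n=\nu=1$, take $a(v)=v$ and cutoffs to disjoint intervals of length $\omega$. We may thus assume $\nu<n$.

Fix disjoint cubes $Q_k\subset(0,1)^n$, and take $\omega=\omega_k$ so small that the side of $Q_k$ is much larger than $|\log\omega|^{-1/n}$. Put
\[
V=\omega^\nu|\log\omega|^{-4},\qquad R_0=V^{1/n}\gg\omega .
\]
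Divide $Q_k$ into $N_*\sim\omega^{-\nu}$ equal cubes. In each of them choose $c_j$ uniformly at random in the concentric cube of half the side, independently. The balls $B(c_j,2R_0)$ are disjoint and lie in $Q_k$.

The expected number of points in a slab of width $r$ is $O(N_*r|\log\omega|)$. Within the unit cube, every slab of width $r\ge\omega$ is contained in a slab of comparable width from a fixed family of $\omega^{-O(1)}$ slabs. Chernoff's inequality and a union bound therefore give a choice of the $c_j$ for which
\begin{equation}\label{count}
\text{every slab of width $r\ge\omega$ contains at most $C|\log\omega|(1+N_*r)$ of the $c_j$.}
\end{equation}

Define a continuous function $\Upsilon$ on $[0,2R_0]$ as follows. On $[0,\omega]$ it is the identity. On $[\omega,R_0]$ it oscillates between $\omega$ and $2\omega$ with slopes $\pm1$. On $[R_0,2R_0]$ it is affine, with $\Upsilon(2R_0)=2R_0$. Set
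\[
a(v)=c_j+\Upsilon(|v-c_j|)\frac{v-c_j}{|v-c_j|}\qquad\text{on }B(c_j,2R_0),
\]
for all $j$ and $k$, and $a(v)=v$ elsewhere. Since $0\le\Upsilon(r)\le r$ and $1\le|\Upsilon'|\le2$, the field is Lipschitz.

We check \eqref{N}. Each monotone branch of $\Upsilon$ contributes a density $O((R_0/d)^{n-1})$ to the image of Lebesgue measure at distance $d$ from $c_j$. The first branch contributes density $1$, and the $O(R_0/\omega)$ oscillating branches have $d\sim\omega$. So the image of Lebesgue measure on $B(c_j,2R_0)$ is at most $CV$ times the sum, over dyadic $d\in[\omega,4R_0]$, of the uniform probability measures on $B(c_j,d)$.

By \eqref{count}, the balls in $Q_k$ give a slab of width $r\le1$ a mass of at most
\begin{align*}
CV|\log\omega|\sum_d\min\{1,r/d\}\big(1+N_*(r+d)\big)&\lesssim V|\log\omega|^2\big(\min\{1,r/\omega\}+N_*r\big)\\
&\lesssim|\log\omega|^{-2}r^\nu .
\end{align*}
This is summable in $k$. The part of $K$ where $a(v)=v$ contributes $O(r)$, so \eqref{N} holds.

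Finally, let $\varphi_j$ be the product of two cutoffs. The first is radial, and selects the middle parts of the increasing branches with $R_0/2<|v-c_j|<R_0$. The second is angular, and selects the cone $(v-c_j)_1>|v-c_j|/2$. Then $\int\varphi_j\sim V$ and $|\nabla^i\varphi_j|\lesssim\omega^{-i}$. On its support we have $|a-c_j|\le2\omega$, $|\nabla a_1|\ge1/2$ and $|\nabla^ia|\lesssim\omega^{1-i}$, as required. \qed

\end{document}
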